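\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,tikz}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cs}{\mathscr S_n^N}
\newcommand{\ct}{\mathscr T_n^N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large\bfseries The two-Lagrangian model for $U_q(sl(2))$-quantum
invariants from a three-term relation between arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
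\maketitle

\begin{abstract}
We give a short elementary proof of Anghel's theorem that one graded
intersection of two Lagrangians, in a symmetric power of a punctured disc,
specialises to both the $N^{th}$ coloured Jones and the $N^{th}$ coloured
Alexander polynomial of a link. Cutting a single arc into three pieces gives a
linear recursion for the graded count of intersection points, and the solution
of this recursion is the $R$-matrix. The proof uses neither the homology of
configuration spaces nor any earlier topological model.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The $N$-dimensional representations of $U_q(sl(2))$ produce two invariants of an
oriented link $L$. For generic $q$ one obtains the coloured Jones polynomial
$J_N(L,q)$ \cite{RT}, and at the root of unity $\xi_N=e^{\pi i/N}$ one obtains
the coloured Alexander polynomial $\Phi_N(L,\lambda)$ \cite{ADO}. Both are
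defined by an $R$-matrix. Descriptions by intersections of submanifolds go back
to Lawrence \cite{Law} and Bigelow \cite{BigJ}, in the case of the Jones
polynomial. Anghel \cite{A} showed that for each $N$ a single pair of
Lagrangians gives both invariants. The purpose of this paper is to prove her
theorem directly from the definitions.

\subsection{Main result}
Fix a number of strands $n$ and a colour $N$. In a disc with $3n-1$ punctures we
will draw $n-1$ red arcs and $n-1$ green circles. Placing $N-1$ particles on
each arc, or on each circle, gives the two Lagrangians $\cs$ and $\ct$ in the
symmetric power of order $(n-1)(N-1)$. A braid $\beta\in B_n$ moves the first
$n$ punctures, and Definition \ref{D:pairing} gives a graded intersection with
values in $\Z[x^{\pm1},y^{\pm1},d^{\pm1}]$. Writing $w(\beta)$ for the writhe,
put
\begin{equation}\label{Gamma}
\Gamma_N(\beta):=u^{-w(\beta)-(n-1)}\,(-y)^{-(n-1)(N-1)}\,
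\langle(\beta\cup\mathbb I_{2n-1})\,\cs,\ct\rangle ,
\end{equation}
and consider the specialisations
\[
\psi_{c,q,\lambda}:\quad u\mapsto q^{c\lambda},\quad x\mapsto q^{2\lambda},\quad
y\mapsto-q^{-2},\quad d\mapsto q^{-2}.
\]

\begin{thm}[Anghel's intersection model {\cite[Theorem 1.1]{A}}]\label{main}
If the oriented link $L$ is the closure of $\beta\in B_n$, then for every colour $N$
\[
J_N(L,q)=\Gamma_N(\beta)|_{\psi_{1,q,N-1}},\qquad
\Phi_N(L,\lambda)=\Gamma_N(\beta)|_{\psi_{1-N,\xi_N,\lambda}}.
\]
\end{thm}
For $N=1$ all these quantities equal $1$, so from now on $N\geq2$.

\subsection{The three-term relation}
A half twist turns the arcs ending at one puncture into hooks which pass over
the neighbouring puncture. Suppose that $s$ straight arcs end at the puncture
under the hooks. We push the innermost hook down and cut it into three straight
arcs. This sorts the intersection points into three classes, and on each class
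the signed grading changes by a constant factor:
\[
1,\qquad -x^{-1}d^{-s},\qquad x^{-1}d^{-s}.
\]
The same is true after applying any further braid. It follows at once that the
intersection counts form a representation of $B_n$, and removing the hooks one
at a time computes its matrices.

\subsection{Earlier models and the present proof}
The proof in \cite{A} compares $\Gamma_N$ with the state sum of \cite{Aemb},
which is deduced from the model with figure eights in \cite{Acyc}. These rest on
Martel's isomorphism \cite{Mar} between twisted Borel--Moore homology and tensor
products of Verma modules, which extends Kohno's theorem \cite{Koh}, and on the
bases and duality of \cite{AP}. We know of no earlier proof of Theorem
\ref{main} which avoids this chain. Related models for coloured links appear in
\cite{Aov}, and the case $N=2$ is the starting point of \cite{AJ}.

None of these results is used here. We need no homology groups, no quantum group
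action on the topological side, and no geometric counterpart of the evaluation
and coevaluation maps. Besides the definition of the two invariants, we quote
only the $q$-binomial theorem and basic facts about curves and homeomorphisms of
a disc.

The individual ideas have precedents. Cancelling pairs of crossings and cutting
arcs come from the calculus of forks of Krammer \cite{Kra} and Bigelow
\cite{BigL}; see \cite[Appendix]{Ito} for several particles. The closest earlier
result to Proposition \ref{rep} is Martel's computation \cite{Mar} of the braid
action on the homology classes of arcs joining the boundary to the punctures.
The duality between parallel arcs and circles is Anghel's \cite{Aemb}, and so is
the correspondence between colourings and parallel arcs which we reprove in
Step 1 \cite[\S5]{A}. Treating the particles one at a time resembles Bigelow's
bowling ball representations \cite{BigB}. Our contribution is the observation
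that one relation, proved directly for the counts, replaces the whole
homological theory.

\subsection*{Structure of the paper}
Sections \ref{S:geom} and \ref{S:quantum} define the two sides of Theorem
\ref{main}. The proof occupies Sections \ref{S:arcs} and \ref{S:proof}. In
Section \ref{S:ex} we compare our formula with the examples computed in \cite{A}.

\section{The two submanifolds and their graded intersection}\label{S:geom}
In \cite{A} the curves are specified by pictures. We describe them in words, as
is done for $N=2$ in \cite{AJ}.

\subsection{Geometric supports}
Put black punctures $p_0,\dots,p_{2n-2}$ from left to right on the horizontal
diameter of a disc, with $p_k$ and $p_k':=p_{2n-1-k}$ symmetric about the centre
for $1\leq k\leq n-1$. The \emph{red arc} $S_k$ is the lower semicircle from
$p_k'$ to $p_k$. The \emph{green circle} $T_k$ bounds a thin neighbourhood of
the upper semicircle with the same ends. These curves cross at a point $z_k$
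near $p_k$ and at a point $z_k'$ near $p_k'$. We orient $T_k$ so that $z_k$ is
positive, and then $z_k'$ is negative. Set
\[
\cs=\prod_{k=1}^{n-1}\mathrm{Sym}^{N-1}(S_k),\qquad
\ct=\prod_{k=1}^{n-1}\mathrm{Sym}^{N-1}(T_k).
\]

There are also $n$ blue punctures in the right half of the disc. One lies next
to each $z_k'$, outside $T_k$ and on the outer side of $S_k$, and the last one
plays no role. The base points $d^k_1,\dots,d^k_{N-1}$ lie from left to right
near the lowest point of $S_k$. The path $\eta_k$ follows $S_k$ from there to
$z_k$. The path $\eta_k'$ follows $S_k$ to $z_k'$, except for a detour around
the adjacent blue puncture. Going out along $\eta_k'$ and back along $S_k$
encircles that puncture once anticlockwise.

\subsection{Braid group action}
Let $D$ be a thin rectangular neighbourhood of the segment $[p_0,p_{n-1}]$. It
contains the points $z_k$, meets each $S_k$ and each $T_k$ in one arc, and
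contains no base point and no further puncture. We regard $B_n$ as the mapping
class group of $D$ with its $n$ punctures, where $\sigma_k$ is the anticlockwise
half twist exchanging $p_{k-1}$ and $p_k$. Represent
$\beta\cup\mathbb I_{2n-1}$ by a diffeomorphism $h$ supported in $D$, such that
the arcs $h(S_k)$ are transverse to the green circles. In \cite{A} they are also
required to form no bigons; we allow any such $h$.

\subsection{Colourings, loops and gradings}
The \emph{grading} $\phi(\ell)$ of a loop $\ell$ of configurations of distinct
particles $\zeta_i\in\mathbb C$ is the monomial in $x,y,d$ with the following
exponents.
\begin{itemize}
\item For $x$: the total winding number of the particles around
$p_0,\dots,p_{n-1}$, minus that around $p_n,\dots,p_{2n-2}$.
\item For $y$: their total winding number around the blue punctures.
\item For $d$: the winding number of $\prod_{i<j}(\zeta_i-\zeta_j)^2$, that is,
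the intersection number of a spanning disc with the diagonal $\Delta$. An
anticlockwise exchange of two particles counts $+1$.
\end{itemize}

A point $\bar x\in h(\cs)\cap\ct$ is a multiset of crossings between red and
green curves, with $N-1$ elements on each $h(S_k)$ and on each $T_k$. Let
$\epsilon(\bar x)$ be the product of their signs, and write the multiplicity of
$z_k'$ as $N-1-m_k$.

\begin{defn}[Colourings and their loops]\label{D:loop}
A \emph{colouring} $F=(f^1,\dots,f^{n-1})$ of $\bar x$ lists its elements on
each $h(S_k)$, with multiplicity, as $f^k(1),\dots,f^k(N-1)$, in any order in
which the copies of $z_k'$ come last. The loop $\ell_{\bar x,F}$ has three stages.
\begin{enumerate}
\item The particle at $d^k_j$ follows $\eta_k$ if $j\leq m_k$, and $\eta_k'$
otherwise.
\item The former particles move along $T_k\cap D$ to the points of $\bar x$,
without passing one another.
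\item The particle at $f^k(j)$ returns along $h(S_k)$ to $d^k_j$.
\end{enumerate}
For $N>2$ this loop may meet $\Delta$. It is graded after the following small
perturbation. Replace $S_k$ by close parallel copies $S_k^1,\dots,S_k^{N-1}$
with the same ends, numbered from right to left as one travels towards $p_k$,
and take corresponding copies of $\eta_k$ and $\eta_k'$. Move $d^k_j$ onto
$S^j_k$, move $f^k(j)$ to the nearby crossing on $h(S^j_k)$, and use the
$j^{th}$ copies for the label $j$ in the first and third stages.
\end{defn}

\begin{rmk}[Loops which meet the diagonal]
In \cite[\S2]{A} the exponent of $d$ is written as the intersection of $\Delta$
with a spanning disc together with the return path. As $\Delta$ has real
codimension two, this presupposes a rule for the side on which colliding
particles pass. The perturbation spells out the rule used in
\cite[\S5, Step 4]{A}. To see the two contributions, exchange two distinct
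values $f^k(j)$, $f^k(j+1)$ lying in $D$. If this creates a collision on the
return path, it changes the perturbed loop by one anticlockwise exchange of
these two particles. So the exponent of $d$ is that of the colouring in which no
particles pass each other, plus the number of passings.
\end{rmk}

\begin{defn}[Graded intersection]\label{D:pairing}
With $F$ ranging over the colourings of $\bar x$,
\[
\langle(\beta\cup\mathbb I_{2n-1})\,\cs,\ct\rangle:=
\sum_{\bar x\in h(\cs)\cap\ct}\epsilon(\bar x)\sum_F\phi(\ell_{\bar x,F}).
\]
\end{defn}

\section{The quantum invariants}\label{S:quantum}
We recall the standard definition, in two cases at once:
\[
\text{(J)}\ \ q\text{ generic},\ \lambda=N-1,\ c=1;\qquad
\text{(ADO)}\ \ q=\xi_N,\ \lambda\text{ generic},\ c=1-N.
\]
In both cases $q^{2c}=q^2$. Write $\{a\}=q^a-q^{-a}$ and $[a]=\{a\}/\{1\}$, and
let $[a]!$ and $\qbin{a}{b}$ be the associated factorials and binomials. The
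simple module $V$ has basis $v_0,\dots,v_{N-1}$, with all other $v_i$ equal to
zero, and
\[
\mathsf Hv_i=(\lambda-2i)v_i,\qquad \mathsf K=q^{\mathsf H},\qquad
\mathsf Ev_i=[i]v_{i-1},\qquad \mathsf Fv_i=[\lambda-i]v_{i+1}.
\]
Its ribbon structure is as follows (\cite{RT}; for roots of unity see
\cite{CGP}). The pivotal element is $\mathsf K^c$, the twist is
$\theta=q^{\lambda^2/2+c\lambda}$, and the braiding is
\[
q^{\mathsf H\otimes\mathsf H/2}\sum_{\nu=0}^{N-1}q^{\nu(\nu-1)/2}
\frac{\{1\}^\nu}{[\nu]!}\,\mathsf E^\nu\otimes\mathsf F^\nu
\]
followed by the flip. Thus the braiding equals $q^{\lambda^2/2}R$, where
\begin{equation}\label{R}
R(v_j\otimes v_i)=\sum_{\nu=0}^{j}
q^{-\lambda(i+j)+2(j-\nu)(i+\nu)+\nu(\nu-1)/2}\qbin{j}{\nu}
\prod_{s=i}^{i+\nu-1}\{\lambda-s\}\ v_{i+\nu}\otimes v_{j-\nu}.
\end{equation}
This is the $R$-matrix of \cite[\S2]{Acyc}, with the $i^{th}$ basis vector
rescaled by $[i]!$.

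A $(1,1)$-tangle diagram with closure $L$ and writhe $w$, coloured by $V$, acts
on $V$ by a scalar. This scalar times $\theta^{-w}$ depends only on $L$
\cite{RT,ADO,GPT}. By definition it is $J_N(L,q)$ in case (J), and the Laurent
polynomial $\Phi_N(L,\lambda)$ in $q^\lambda$ in case (ADO).

We apply this to a braid, closing all strands but the rightmost one on the left.
Each closed strand contributes a trace weighted by $\mathsf K^{-c}$, which acts
on $v_i$ by $q^{-c\lambda+2i}$. Number the strands from right to left. This
replaces $\sigma_k$ by $\sigma_{n-k}$, which is an inner automorphism of $B_n$
and so does not change $L$. Accordingly, put
$v_m=v_{m_{n-1}}\otimes\dots\otimes v_{m_0}$, and let $\rho(\sigma_k)$ act by
$R$ on the factors $v_{m_k}\otimes v_{m_{k-1}}$. Reading the scalar on $v_0$, we
find that in both cases the invariant is
\begin{equation}\label{trace}
q^{-c\lambda(w(\beta)+n-1)}\sum_{m\in\mathcal E}q^{2|m|}\,\rho(\beta)_{m,m},
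\end{equation}
where $|m|=\sum_k m_k$ and
$\mathcal E=\{(m_0,\dots,m_{n-1})\mid m_0=0,\ 0\leq m_k\leq N-1\}$.

\section{A braid group action from counting crossings}\label{S:arcs}
This section takes place in the rectangle $D$ and does not involve $N$. Let $I$
be the bottom side of $D$. The arc $a_k=S_k\cap D$ rises from $I$ to $p_k$; we
call it and its parallel copies \emph{straight}. The \emph{hairpin}
$t_k=T_k\cap D$ comes down from the top side, turns under $p_k$ and goes back
up. We add $a_0$ and $t_0$ in the same way at $p_0$.

A path of configurations which starts and ends in $I$ is graded by closing it up
inside $I$. This is unambiguous, because the configurations of a given number of
points on an interval form a contractible space. The grading is multiplicative
under concatenation. Moreover, for $h$ representing a braid,
\begin{equation}\label{inv}
\phi(h\circ\gamma)=\phi(\gamma).
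\end{equation}
For the exponent of $x$ this holds because $h$ preserves the orientation and
permutes the punctures. For the exponent of $d$ it holds because $h$ is isotopic
to the identity relative to $\partial D$ once the punctures are filled in.

\subsection{Arc systems}
An \emph{arc system} $A$ is a finite family of embedded arcs, each running from
a \emph{foot} on $I$ through the interior of the punctured rectangle to a
puncture. The arcs are disjoint, except that several may end at the same
puncture. For $m\in\Z_{\geq0}^n$, let $A_m$ consist of $m_k$ parallel copies of
$a_k$ for each $k$.

Suppose that $A$ is transverse to the hairpins. A \emph{state} $\mathbf z$ of
$A$ is a choice, on each arc, of one crossing with a hairpin. Its sign
$\epsilon(\mathbf z)$ is the product of the signs of these crossings. Its
\emph{type} $m(\mathbf z)\in\Z_{\geq0}^n$ records how many lie on each $t_k$.
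The system $A_m$ has a unique state, which is positive and of type $m$.

For a state $\mathbf z$ of $A$ of type $m$, the path $\ell_{\mathbf z}$ rises
along $A_m$ from its feet to its state, slides along the hairpins to $\mathbf z$
without collisions, and descends along $A$ to $I$. Each of the three stages lies
in a contractible space, so it is unique up to homotopy.

\begin{defn}[Count of an arc system]
In the free $\Z[x^{\pm1},d^{\pm1}]$-module with basis $e_m$,
$m\in\Z_{\geq0}^n$, put
\[
[A]:=\sum_{\mathbf z}\epsilon(\mathbf z)\,\phi(\ell_{\mathbf z})\,e_{m(\mathbf z)}.
\]
\end{defn}
In particular $[A_m]=e_m$.

\begin{lem}[Isotopy invariance]\label{iso}
The count $[A]$ is invariant under isotopies of arc systems, in which the feet
may slide along $I$.
\end{lem}
\begin{proof}
The ends of the arcs stay off the hairpins, and the ends of the hairpins stay
off the arcs. So in a generic isotopy the crossings move continuously and the
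terms of $[A]$ are constant, except at finitely many tangencies. At a tangency,
two crossings of opposite signs between one arc and one hairpin appear or
disappear. A state has one point on that arc, so it contains at most one of the
two. Exchanging one for the other reverses the sign of the state. It preserves
the type and the grading, since the two paths coincide at the moment of
tangency. Hence these states cancel in pairs.
\end{proof}
We may therefore write $[A]$ for any arc system, and $[\beta A]$ for $\beta\in B_n$.

\subsection{The three-term relation}
Fix $k\in\{1,\dots,n-1\}$, and fix any numbers of straight arcs ending at the
punctures other than $p_{k-1},p_k$. We omit these from the notation, and write
$e_{r,s}$ for the basis vector with $(m_{k-1},m_k)=(r,s)$. A \emph{hook} is an
arc which rises between $p_k$ and the next straight arcs to its right, passes
over $p_k$, and ends at $p_{k-1}$. Let $A(r,s,j)$ have, from left to right, $r$
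straight arcs to $p_{k-1}$, then $s$ straight arcs to $p_k$, then $j$ parallel
hooks. The half twist carries $p_{k-1}$ to $p_k$ from below, and $p_k$ to
$p_{k-1}$ from above. Thus
\begin{equation}\label{twist}
[A(r,s,0)]=e_{r,s},\qquad \sigma_kA(i,j,0)\ \text{ is isotopic to }\ A(0,i,j).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \sh in {0,6}{
 \begin{scope}[xshift=\sh cm]
  \draw (-0.9,0)--(3.3,0) node[right]{$I$};
  \draw[red,line width=2pt] (0,0)--(0,1.6);
  \draw[red,line width=2pt] (2,0)--(2,1.6);
  \node[below] at (0,0) {$r$};
  \node[below] at (2,0) {$s$};
  \fill (0,1.6) circle (2.2pt) node[left]{$p_{k-1}$};
  \fill (2,1.6) circle (2.2pt);
 \end{scope}}
\node[left] at (2,1.6) {$p_k$};
\draw[red,->] (2.8,0)--(2.8,1.6) .. controls (2.8,2.6) and (0.6,2.6) .. (0.06,1.69);
\node[right] at (2.8,0.9) {$b$};
\node at (4.3,0.9) {$\simeq$};
\draw[red,->] (8.3,0)--(8.3,1.6) arc (0:180:0.3)--(7.7,0.12)--(6.5,0.12)--(6.06,1.5);
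\node[right] at (8.3,0.9) {$b_1$};
\node[left] at (7.7,0.9) {$b_2$};
\node[right] at (6.25,0.9) {$b_3$};
\end{tikzpicture}
\caption{Pushing down the innermost hook. Thick lines are bundles of parallel arcs.}
\label{F:hook}
\end{figure}

\begin{lem}[Removing one hook]\label{hook}
Put $\tau_s=x^{-1}d^{-s}$. For every $\beta\in B_n$ and $j\geq1$,
\[
[\beta A(r,s,j)]=(1-\tau_s)\,[\beta A(r,s+1,j-1)]+\tau_s\,[\beta A(r+1,s,j-1)].
\]
\end{lem}
\begin{proof}
Let $h$ represent $\beta$. Isotope the innermost hook $b$ as in Figure
\ref{F:hook}. It now rises just to the right of the $s$ arcs (the piece $b_1$),
turns over $p_k$, descends just to their left ($b_2$), runs beside $I$, and
rises to $p_{k-1}$ just to the right of the $r$ arcs ($b_3$). Take the two
connecting pieces in neighbourhoods of $p_k$ and of $I$ so small that their
images under $h$ miss the hairpins. After a small perturbation, the image of the
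whole system is transverse to the hairpins.

Within those neighbourhoods, prolong each $b_\alpha$ to an arc from $I$ to a
puncture, and let $A^\alpha$ be the system in which this arc replaces $b$. Then
$A^1$ and $A^2$ are isotopic to $A(r,s+1,j-1)$, and $A^3$ is isotopic to
$A(r+1,s,j-1)$.

A state has exactly one point on $h(b)$. So the set of states of $hA(r,s,j)$ is
the disjoint union of the sets of states of $hA^1$, $hA^2$ and $hA^3$. The types
agree. The signs agree for $\alpha=1,3$ and are opposite for $\alpha=2$, since
$b$ runs downwards along $b_2$.

The two paths $\ell_{\mathbf z}$ attached to a state differ only in their last
stage. In it, let all the other particles descend to $I$ first. For $\alpha=1$
the paths agree. For $\alpha=2,3$, descending along $h(b)$ is homotopic to
descending along $h(b_\alpha)$ and then following $h\circ\gamma$. Here $\gamma$
takes the particle from the left of the $s$ feet, over $p_k$, to the right of
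them, while the other particles rest on $I$. The path $\gamma$ winds once
clockwise around $p_k$ and makes one clockwise exchange with each of $s$
particles. By \eqref{inv}, the grading is multiplied by
$\phi(\gamma)=x^{-1}d^{-s}$. Therefore
\[
[hA(r,s,j)]=[hA^1]-\tau_s[hA^2]+\tau_s[hA^3].\qedhere
\]
\end{proof}

\subsection{Solving the recursion}
Let $\binom j\nu_{\delta}=\prod_{a=1}^{\nu}(1-\delta^{j-\nu+a})/(1-\delta^a)\in\Z[\delta]$
be the Gaussian binomial coefficient. The $q$-binomial theorem says that
$(P+Q)^j=\sum_\nu\binom j\nu_\delta Q^\nu P^{j-\nu}$ whenever $PQ=\delta\,QP$
for a scalar $\delta$.

\begin{prop}[The counts form a representation]\label{rep}
The linear maps $M(\beta)e_m:=[\beta A_m]$ form a representation of $B_n$, and
\begin{equation}\label{M}
M(\sigma_k)\,e_{i,j}=\sum_{\nu=0}^{j}\binom j\nu_{d^{-1}}\,\tau_i^{\,j-\nu}
\prod_{s=i}^{i+\nu-1}(1-\tau_s)\ e_{j-\nu,\,i+\nu}.
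\end{equation}
\end{prop}
\begin{proof}
Define $Pe_{r,s}=\tau_se_{r+1,s}$ and $Qe_{r,s}=(1-\tau_s)e_{r,s+1}$. Lemma
\ref{hook} and induction on $j$ give
$[\beta A(r,s,j)]=M(\beta)(P+Q)^je_{r,s}$. By \eqref{twist},
\[
M(\beta\sigma_k)\,e_{i,j}=M(\beta)\,(P+Q)^je_{0,i}.
\]
As $M(1)$ is the identity, $M(\sigma_k)e_{i,j}=(P+Q)^je_{0,i}$. Since
$PQ=d^{-1}QP$, this is \eqref{M}.

The same equation now reads $M(\beta\sigma_k)=M(\beta)M(\sigma_k)$, for all
$\beta$. Taking $\beta=\sigma_k^{-1}$ shows that $M(\sigma_k)$ has a left
inverse. It is thus invertible on each of the finite rank summands on which
$|m|$ is constant. Replacing $\beta$ by $\beta\sigma_k^{-1}$ gives
$M(\beta\sigma_k^{-1})=M(\beta)M(\sigma_k)^{-1}$, so $M$ is a homomorphism.
\end{proof}

\section{Proof of the intersection model}\label{S:proof}
We prove Theorem \ref{main} in three steps. First we express $\Gamma_N$ by
diagonal entries of $M$. Then we specialise, discard the indices $m_k\geq N$,
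and compare with $\rho$.

\subsection*{Step 1 -- The graded intersection as a partial trace}
We claim that, before any specialisation,
\begin{equation}\label{ptr}
\Gamma_N(\beta)=u^{-w(\beta)-(n-1)}\sum_{m\in\mathcal E}(-y)^{-|m|}\,M(\beta)_{m,m}.
\end{equation}
The only crossings outside $D$ are the points $z_k'$. Fix $m\in\mathcal E$, and
consider the pairs $(\bar x,F)$ in which $z_k'$ has multiplicity $N-1-m_k$. Such
a pair amounts to a choice of a crossing $f^k(j)$ on $h(S^j_k)\cap D$ for all
$k$ and all $j\leq m_k$, such that each $t_k$ receives $m_k$ of the chosen
crossings. The arcs $S^j_k\cap D$ with $j\leq m_k$ form $A_m$. So these pairs
are in bijection with the states $\mathbf z$ of $hA_m$ of type $m$. The extra
hairpin $t_0$ is not used, because $m_0=0$.

Each of the $(n-1)(N-1)-|m|$ particles which visit a point $z_k'$ has negative
sign and encircles one blue puncture, so it contributes $-y$. To compute the
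exponents of $x$ and $d$ we may fill in the blue punctures. These particles then
only go out and back along their own arcs, and can be kept still. The other
$|m|$ particles travel to $I$, perform $\ell_{\mathbf z}$, and return along the
same arcs. Their loop is conjugate to $\ell_{\mathbf z}$, which does not wind
around any puncture or particle outside $D$. Hence
\[
\epsilon(\bar x)\,\phi(\ell_{\bar x,F})
=(-y)^{(n-1)(N-1)-|m|}\,\epsilon(\mathbf z)\,\phi(\ell_{\mathbf z}).
\]
Summing over $\mathbf z$ and $m$ and substituting in \eqref{Gamma} gives \eqref{ptr}.

\subsection*{Step 2 -- Truncation}
From now on we apply $\psi_{c,q,\lambda}$, so that $d^{-1}=q^2$ and
$\tau_s=q^{2s-2\lambda}$. Call $m$ \emph{small} if all $m_k<N$, and \emph{large}
otherwise.
\begin{itemize}
\item In case (J), a term of \eqref{M} leading from a small index to a large one
has $i\leq N-1<i+\nu$. It contains the factor $1-\tau_{N-1}=0$.
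\item In case (ADO), a term leading from a large index to a small one has
$j\geq N$, while $\nu<N$ and $j-\nu<N$. Then $\binom j\nu_{q^2}=0$, as $q^2$ is
a primitive $N^{th}$ root of unity.
\end{itemize}
In either case the matrices $M(\sigma_k)$, and hence their inverses, are all
block triangular in the same direction. So the block $\bar M(\beta)$ of
$M(\beta)$ with small rows and columns is again a representation of $B_n$.

\subsection*{Step 3 -- Comparison with the $R$-matrix}
Let $m$ and $m'$ be small indices which agree except that
$(m_{k-1},m_k)=(i,j)$ and $(m'_{k-1},m'_k)=(j-\nu,i+\nu)$. We have
\[
\qbin j\nu=q^{-\nu(j-\nu)}\binom j\nu_{q^2},\qquad
\prod_{s=i}^{i+\nu-1}\{\lambda-s\}
=q^{\nu(\lambda-i)-\nu(\nu-1)/2}\prod_{s=i}^{i+\nu-1}(1-\tau_s).
\]
So the coefficient in \eqref{R} is the coefficient in \eqref{M} times $q$ to the power
\[
-\lambda(i+j)+2(j-\nu)(i+\nu)-\nu(j-\nu)+\nu(\lambda-i)-2(i-\lambda)(j-\nu)
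=(\lambda+\nu)(j-\nu-i).
\]
In passing from $m$ to $m'$, the sum $\sum_{a<b}m_am_b$ increases by
$\nu(j-\nu-i)$, and $\sum_a a\,m_a$ decreases by $j-\nu-i$. Thus
\[
\rho(\sigma_k)_{m',m}=g(m')\,\bar M(\sigma_k)_{m',m}\,g(m)^{-1},
\qquad g(m):=q^{\sum_{a<b}m_am_b-\lambda\sum_a a\,m_a}.
\]
All other entries of both matrices vanish. The representations $\rho$ and
$\bar M$ are therefore conjugate by a diagonal matrix, and
$\rho(\beta)_{m,m}=M(\beta)_{m,m}$ for every $\beta$ and every $m\in\mathcal E$.
Since $u=q^{c\lambda}$ and $(-y)^{-1}=q^2$, formula \eqref{ptr} becomes
\eqref{trace}. This proves Theorem \ref{main}. \qed

\section{Examples: the unknot, the trefoil and $8_{19}$}\label{S:ex}
These computations are not part of the proof. They illustrate \eqref{M} and
\eqref{ptr}, and check our conventions against those of \cite{A}. Put $\tau=x^{-1}$.

\subsection{Unknot}
For $\sigma_1\in B_2$ and any $N$, setting $y=-d$ gives a telescoping sum:
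\[
\Gamma_N(\sigma_1)=u^{-2}\sum_{j=0}^{N-1}d^{-j}\prod_{s=0}^{j-1}(1-\tau_s)
=u^{-2}x\Bigl(1-\prod_{s=0}^{N-1}(1-\tau_s)\Bigr).
\]
In case (J) the last product is $0$ and $u^2=x$. In case (ADO) it is $1-x^{-N}$
and $u^2=x^{1-N}$. Both specialisations equal $1$.

\subsection{Trefoil}
The diagonal entry of $M(\sigma_1^3)$ at $m=(0,1)$ is
$\kappa:=1-\tau+\tau^2-\tau^3$. Hence
$\Gamma_2(\sigma_1^3)=u^{-4}(1-y^{-1}\kappa)$, which is the polynomial found in
\cite[\S7]{A}. For $N=3$ the same formulas give
\[
J_3=q^{-4}+q^{-10}-q^{-14}+q^{-16}-q^{-18}-q^{-20}+q^{-22}.
\]

\subsection{The knot $8_{19}$}
For $\beta=\sigma_1^3\sigma_2\sigma_1^3\sigma_2\in B_3$, the diagonal entries of
$M(\beta)$ at $(0,0,0)$, $(0,1,0)$ and $(0,0,1)$ are $1$, $\tau\kappa$ and
$1-\tau+\tau^3-\tau^4$. The entry at $(0,1,1)$ is
\[
\tau\kappa\bigl(1-\tau+d^{-2}\tau^3-d^{-2}\tau^4\bigr)
+d^{-1}(1-\tau)\bigl(\tau-\tau^2+\tau^4-\tau^5+\tau^6\bigr).
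\]
Multiplying each entry by $(-y)^{2-|m|}$ and expanding gives exactly the $35$
signed monomials in $x,y,d$ of the table in \cite[\S7]{A}.

\begin{thebibliography}{99}\small
\bibitem{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki, \emph{Invariants of colored
links}, J. Knot Theory Ramifications 1 (1992), 161--184.

\bibitem{A} C. Anghel, \emph{$U_q(sl(2))$-quantum invariants from an
intersection of two Lagrangians in a symmetric power of a surface}, Trans. Amer.
Math. Soc. 376 (2023), 7139--7185. Numbering refers to arXiv:2111.01125, version
of May 2022.

\bibitem{Aemb} C. Anghel, \emph{$U_q(sl(2))$-quantum invariants unified via
intersections of embedded Lagrangians}, arXiv:2010.05890.

\bibitem{Acyc} C. Anghel, \emph{Coloured Jones and Alexander polynomials as
topological intersections of cycles in configuration spaces}, Adv. Math. 459
(2024), 109993. Numbering refers to arXiv:2002.09390.

\bibitem{Aov} C. Anghel, \emph{Geometric universal Jones invariant from
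configurations on ovals in the disc}, arXiv:2401.17245.

\bibitem{AJ} C. Anghel, A. Juh\'asz, \emph{Quantum braid Floer homology},
arXiv:2601.08805.

\bibitem{AP} C. Anghel, M. Palmer, \emph{Lawrence--Bigelow representations,
bases and duality}, arXiv:2011.02388.

\bibitem{BigL} S. Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc.
14 (2001), 471--486.

\bibitem{BigJ} S. Bigelow, \emph{A homological definition of the Jones
polynomial}, Geom. Topol. Monogr. 4 (2002), 29--41.

\bibitem{BigB} S. Bigelow, \emph{Bowling ball representations of braid groups},
arXiv:1409.4074.

\bibitem{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Some remarks on
the unrolled quantum group of $sl(2)$}, J. Pure Appl. Algebra 219 (2015),
3238--3262.

\bibitem{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified quantum
dimensions and re-normalized link invariants}, Compos. Math. 145 (2009), 196--212.

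\bibitem{Ito} T. Ito, \emph{Topological formula of the loop expansion of the
colored Jones polynomials}, arXiv:1411.5418.

\bibitem{Koh} T. Kohno, \emph{Quantum and homological representations of braid
groups}, in Configuration Spaces, Edizioni della Normale, Pisa (2012), 355--372.

\bibitem{Kra} D. Krammer, \emph{The braid group $B_4$ is linear}, Invent. Math.
142 (2000), 451--486.

\bibitem{Law} R. Lawrence, \emph{Homological representations of the Hecke
algebra}, Comm. Math. Phys. 135 (1990), 141--191.

\bibitem{Mar} J. Martel, \emph{A homological model for $U_q\mathfrak{sl}(2)$
Verma modules and their braid representations}, Geom. Topol. 26 (2022),
1225--1289.

\bibitem{RT} N. Reshetikhin, V. Turaev, \emph{Ribbon graphs and their invariants
derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.
\end{thebibliography}
\end{document}
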